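# A short proof of the Spokoiny–Zhilova theorem on bootstrap confidence sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spokoiny and Zhilova proved that the multiplier bootstrap approximates the law of the likelihood ratio in a possibly misspecified model, with error $C\{(p+x)^3/n\}^{1/8}$ for i.i.d. data. We give a short, self-contained proof for independent observations that need not be identically distributed. One moment estimate handles the original and the bootstrap likelihood together. No chaining, matrix concentration inequality or Berry–Esseen theorem is used.

## 1. Introduction

Let $Y_1,\dots,Y_n$ be independent, with log-likelihoods $\ell_i(\theta)=\ell_i(Y_i,\theta)$, $\theta\in\Theta\subset\mathbb R^p$. The model may be wrong. Let $u_i$ be i.i.d. weights with mean and variance 1, independent of the data. Put
$$L=\sum_i\ell_i,\qquad L^\circ=\sum_i u_i\ell_i,\qquad \theta^*=\arg\max \mathbb EL,\qquad \tilde\theta=\arg\max L,$$
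$$T=\sqrt{2\{\sup L-L(\theta^*)\}},\qquad T^\circ=\sqrt{2\{\sup L^\circ-L^\circ(\tilde\theta)\}},\qquad A=\frac{(p+x)^3}{n}.$$
Write $\mathbb P^\circ$ for probability given the data.

The main theorem of Spokoiny and Zhilova [SZ, Theorem 2.1] says that, for $z\ge\max\{2,\sqrt p\}+C(p+x)/\sqrt n$, with probability at least $1-12e^{-x}$,
$$|\mathbb P(T>z)-\mathbb P^\circ(T^\circ>z)|\le\Delta_{\rm full}.$$
Here $\Delta_{\rm full}$ collects the errors of the Wilks expansion, the Gaussian approximation and the Gaussian comparison. For i.i.d. data, $\Delta_{\rm full}\le CA^{1/8}$.

**Previous work.** The original proof is in a separate supplement and builds on the finite-sample theory of [S12, S13]. Spokoiny later described it as "quite involved" [S22, §2.10.3]. Its scheme was adapted to other settings in [Z15, KS, CZ]. Zhilova [Z20] improved the accuracy for weights with a matching third moment. Sharper Gaussian comparison and approximation theorems are now known [GNSU, NSSU, Z26], but they concern sums of random vectors and do not replace the analysis of the two likelihoods. I know of no earlier proof that avoids that machinery.

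**What is new.** The contribution is the proof. The rate is that of [SZ].

| Step | In [SZ] | Here |
|---|---|---|
| Localisation and expansion of $L$ | Entropy bounds for random fields and deviation bounds for quadratic forms | Averaging along segments (Lemma 2) |
| The same for $L^\circ$ | A second theory, conditional on the data | The same estimate, then Markov's inequality |
| Recentring at $\tilde\theta$ | A further stochastic estimate | A deterministic fact (Lemma 3) |
| Gaussian approximation | Smoothing of the indicator | The same idea (Lemma 4) |
| Gaussian comparison and anti-concentration | Kullback–Leibler divergence and Pinsker's inequality | A direct coupling and polar coordinates (Lemma 5) |
| Bootstrap covariance | Random matrix bounds | Scalar bounded differences |

The proof also gives a bound for all $z$ simultaneously, and the one-sided bound under large modelling bias [SZ, Theorem 2.5(1)].

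The ingredients are classical. Lemma 2 is Morrey's inequality; Sobolev embeddings have been applied to likelihood fields before, for example in [Y]. Lemma 3 is a deterministic form of the square-root Wilks argument of [S13], and Lemma 4 is Lindeberg's method. Working under the joint law of data and weights is familiar from asymptotic theory [MK].

Apart from elementary inequalities, we quote two textbook facts.

* **Nets** [V, §§4.2, 4.4]. There is a set of at most $9^p$ unit vectors $\gamma$ over which $|v|\le2\max|\gamma\cdot v|$ and $\|M\|\le2\max|\gamma^\top M\gamma|$, for all vectors $v$ and symmetric matrices $M$.
* **Bounded differences** [M]. Suppose a function of $n$ independent variables changes by at most $c$ when one variable is changed. Then it exceeds its mean by more than $c\sqrt{nx}$ with probability at most $e^{-2x}$.

## 2. Hypotheses and results

Let $D_0^2=-\nabla^2\mathbb EL(\theta^*)$. Use $D_0(\theta-\theta^*)$ as the parameter and subtract $\ell_i(\theta^*)$ from $\ell_i$. This changes neither $T$ nor $T^\circ$, and gives
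$$\theta^*=0,\qquad \ell_i(0)=0,\qquad \nabla\mathbb EL(0)=0,\qquad \nabla^2\mathbb EL(0)=-I.$$
Put $\Theta(r)=\{\theta\in\Theta:|\theta|\le r\}$. As is implicit in [SZ], $\Theta$ is convex and contains the closed ball of radius $r_0$, the functions $\ell_i$ and $\mathbb E\ell_i$ are $C^2$, and derivatives commute with $\mathbb E$. Define
$$s_i=\nabla\ell_i(0),\qquad \xi=\sum s_i,\qquad \xi^\circ=\sum(u_i-1)s_i,$$
$$V=\operatorname{Var}\xi,\qquad H=\sum\mathbb Es_is_i^\top\succeq V,\qquad W_i=s_is_i^\top-\mathbb Es_is_i^\top.$$
The matrices $H$ and $H-V$ are $H_0^2$ and $B_0^2$ in [SZ]. We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_{\rm tr}$ for the operator, Frobenius and trace norms.

Fix $x\ge1$; the theorem of [SZ] is empty for smaller $x$. For a suitable constant $K\ge1$, each hypothesis below follows directly from the conditions of [SZ, §4] named in brackets. Throughout, $\gamma$ is any unit vector and $C$ denotes constants depending only on $K$.

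**(A1)** [$ED_0,\mathcal I,\mathcal I_B$] $\|H\|\le K$, and $\log\mathbb Ee^{\lambda\gamma\cdot\xi}\le K\lambda^2$ for $|\lambda|\le g$. (Our $g$ is their $\mathtt g/\mathfrak a$.)

**(A2)** [$ED_{2m},\mathcal L_{0m}$] For $\theta\in\Theta(r)$, the variables $h_i=\gamma^\top\nabla^2\ell_i(\theta)\gamma$ satisfy
$$|\mathbb Eh_i|\le C_m(r)/n,\qquad \log\mathbb Ee^{\lambda(h_i-\mathbb Eh_i)/\omega}\le K\lambda^2/n\quad\text{for }|\lambda|\le g_2(r).$$

**(A3)** [$\mathcal L_0,\mathcal L\mathtt r$] $\|\nabla^2\mathbb EL+I\|\le\delta$ on $\Theta(r_0)$, and $\mathbb EL(\theta)\le-b(r)r^2/2$ for $|\theta|=r>r_0$.

**(A4)** [$SD_1$] With probability at least $1-e^{-x}$, $\|W_i\|\le Kp/n$ for all $i$. (This is how we read "exponentially high probability".)

**(A5)** [$Eb$] $\log\mathbb Ee^{\lambda(u_i-1)}\le K\lambda^2$ for $|\lambda|\le1/K$.

**(SmB)** $H-V\preceq\delta_{\rm smb}^2H$, where $\delta_{\rm smb}^2\le\min\{1/8,Kp/\sqrt n\}$.

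It remains to specify $r_0$. Fix a moment order $q$ with $2(p+x)\le q\le n$. If there is none, then $A>1$ and there is nothing to prove. Put
$$\rho=\sqrt q+\frac qg,\qquad \eta(r)=\Big(\omega+\frac{C_m(r)}{\sqrt n}\Big)\sqrt q+\frac{\omega q\log n}{g_2(r)}.$$
Since (A2) passes to smaller radii, we may take $\eta$ nondecreasing.

**(Loc)** $r_0\ge C_0\rho$, and for every $r=|\theta|>r_0$ with $\theta\in\Theta$,
$$r\,b(r)\ge C_0\Big\{\rho+r\,\eta(2r)\big(\log_2(4r/r_0)\big)^{2/q}\Big\}.$$

This plays the role of conditions (B.1) and (B.19) of [SZ], which for i.i.d. data amount to $r_0\ge C\sqrt{p+x}$. Their printed prototype [S13, Theorem 2.1] lacks the factor $r$ in the last term. Section 6 shows that the theorem is false without that factor. I follow the main text of [SZ], and have not compared my constants or my general error formula term by term with those in its supplement.

The error is expressed through
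$$\beta=\sum\mathbb E|s_i|^3,\qquad \tau=\sum\mathbb E\big[\|W_i\|_{\rm tr};\,\|W_i\|>Kp/n\big],$$
$$\Delta=A^{1/8}+\beta^{1/4}+r_0\{\delta+\eta(r_0)\}+\tau^{1/3}+e^{-q/2},$$
$$\kappa(z)=1+\min\{\sqrt p/z,\ \lambda_{\min}(V)^{-1/2}\}.$$
The last two terms of $\Delta$ are always at most $C(\beta^{1/4}+e^{-x})$; see Section 5. On the whole range of $z$ in [SZ], $\kappa(z)\le2$.

**Theorem 1.** *There are $C_0$ and $C$, depending only on $K$, such that under (A1)–(A5) and (Loc) the following holds with probability at least $1-3e^{-x}$. For all $z>0$,*
$$\mathbb P(T>z)\le\mathbb P^\circ(T^\circ>z)+C\kappa(z)\Delta.$$
*If (SmB) also holds, then for all $z>0$,*
$$|\mathbb P(T>z)-\mathbb P^\circ(T^\circ>z)|\le C\kappa(z)\Delta+\sqrt p\,\delta_{\rm smb}^2.$$

In the i.i.d. setting of [SZ, §4.4], the $\ell_i$ are i.i.d., $\Theta$ is compact, and
$$g,\,g_2(r)\ge\frac{\sqrt n}K,\quad \omega\le\frac K{\sqrt n},\quad \delta\le\frac{Kr_0}{\sqrt n},\quad C_m(r)\le K\Big(1+\frac r{\sqrt n}\Big),\quad b(r)\ge\frac1K.$$
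A fixed compact set has radius $O(\sqrt n)$ after our normalisation; we allow any radius up to $Kp\sqrt n$. Take $q=2(p+x+\log n)$ and $r_0=K_1\sqrt q$, with $K_1$ a sufficiently large constant. For the choice $x=C\log n$ made there, this is their radius.

**Corollary 2.** *Assume (A1)–(A5) in this i.i.d. setting. With probability at least $1-3e^{-x}$,*
$$\sup_{z\ge\sqrt p}|\mathbb P(T>z)-\mathbb P^\circ(T^\circ>z)|\le C(K,K_1)\,\{(p+x)^3/n\}^{1/8}.$$

## 3. Five lemmas

**Lemma 1 (moments).**

(a) *If $U$ is an event and $\mathbb E[e^{\lambda X};U]\le e^{\sigma^2\lambda^2}$ for $|\lambda|\le\lambda_0$, then $\|X1_U\|_{L^q}\le2(\sigma\sqrt q+q/\lambda_0)$ for all $q\ge1$.*

(b) *For $q\ge2p$, a random vector $v$ and a random symmetric matrix $M$ satisfy*
$$\big\||v|\big\|_{L^q}\le6\sup_\gamma\|\gamma\cdot v\|_{L^q},\qquad \big\|\|M\|\big\|_{L^q}\le6\sup_\gamma\|\gamma^\top M\gamma\|_{L^q}.$$

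*Proof.* (a) Apply $|y|^q\le(q/e)^q(e^y+e^{-y})$ to $y=\lambda X$ with $\lambda=\min\{\lambda_0,\sqrt q/\sigma\}$.

(b) Bound the maximum of the $q$-th powers over the net by their sum, and use $9^{p/q}\le3$. ∎

**Lemma 2 (averaging along segments).** *Let $S\subset\{|\theta|\le r\}$ be convex, contain $0$ and have nonempty interior. Let $F:S\to\mathbb R^p$ be $C^1$ with $F(0)=0$. For $q\ge2p$,*
$$\sup_S|F|\le8rJ,\qquad\text{where } J^q=\frac1{\operatorname{vol}S}\int_S\|F'\|^q.$$

*Proof.* Fix $\theta\in S$ and $t\in(0,1]$. The map $y\mapsto\theta+t(y-\theta)$ sends $S$ into $S$ and has Jacobian $t^p$. By Jensen's inequality, the average over $y\in S$ of $\|F'(\theta+t(y-\theta))\|$ is therefore at most $t^{-p/q}J$. Now average the inequality
$$|F(\theta)-F(y)|\le2r\int_0^1\|F'(\theta+t(y-\theta))\|\,dt$$
over $y$. Since $\int_0^1t^{-p/q}dt\le2$, every value $F(\theta)$ is within $4rJ$ of the average of $F$. This includes $F(0)=0$. ∎

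**Lemma 3 (an almost quadratic function).** *Let $S$ be a closed ball and $v\in S$. Suppose $|\nabla F(\theta)-(v-\theta)|\le d$ on $S$. Then for every $a\in S$,*
$$\Big|\sqrt{2\{\max_SF-F(a)\}}-|v-a|\Big|\le d.$$

*Proof.* Integrating along a segment shows that $F(a+h)-F(a)$ is within $d|h|$ of $(v-a)\cdot h-|h|^2/2$. So it never exceeds $(|v-a|+d)^2/2$. It is at least $(|v-a|-d)_+^2/2$ when $h$ points towards $v$ and has length $(|v-a|-d)_+$. ∎

The Lévy distance $\Lambda(X,X')$ is the infimum of the $\varepsilon>0$ such that $\mathbb P(X>z+\varepsilon)\le\mathbb P(X'>z)+\varepsilon$ for all $z$, and likewise with $X$ and $X'$ exchanged. It obeys the triangle inequality, and for every $a\ge0$,
$$\Lambda(X,X')\le a+\mathbb P(|X-X'|>a).\tag{1}$$

Let $Z\sim\mathcal N(0,I_p)$. For $M\succeq0$ put $N_M=(Z^\top MZ)^{1/2}$. This has the law of the length of an $\mathcal N(0,M)$ vector.

**Lemma 4 (Lindeberg).** *For independent centred vectors $X_i$ with $M=\sum\operatorname{Var}X_i$,*
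$$\Lambda\Big(\Big|\sum X_i\Big|,N_M\Big)\le C\Big(\sum\mathbb E|X_i|^3\Big)^{1/4}.$$

*Proof.* Fix a smooth $\varphi:\mathbb R\to[0,1]$ equal to 0 on $(-\infty,0]$ and to 1 on $[1,\infty)$. For $z\ge0$ and $\varepsilon>0$ let
$$f(y)=\varphi\Big(\frac{|y|^2-z^2}{(z+\varepsilon)^2-z^2}\Big),\qquad\text{so that}\quad 1_{|y|>z+\varepsilon}\le f(y)\le1_{|y|>z}.$$
The derivatives of $f$ vanish unless $|y|\le z+\varepsilon$. There, the first three derivatives of the argument of $\varphi$ in a unit direction are bounded by $2/\varepsilon$, $2/\varepsilon^2$ and $0$. So the third directional derivatives of $f$ are at most $C\varepsilon^{-3}$.

Replace the $X_i$, one at a time, by independent centred Gaussian vectors $G_i$ with the same covariances. At each replacement, expand $f$ about the sum of the other terms. The terms of order at most two have equal expectations. Also $\mathbb E|G_i|^3\le(\mathbb E|G_i|^4)^{3/4}\le3^{3/4}\mathbb E|X_i|^3$. Hence
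$$\Big|\mathbb Ef\Big(\sum X_i\Big)-\mathbb Ef\Big(\sum G_i\Big)\Big|\le C\varepsilon^{-3}\sum\mathbb E|X_i|^3.$$
Choose $\varepsilon$ so that the right side equals $\varepsilon$. ∎

**Lemma 5 (Gaussian lengths).**

(a) $\Lambda(N_M,N_{M'})\le2\|M-M'\|_{\rm tr}^{1/3}$.

(b) *On $(0,\infty)$, $N_M$ has a density bounded at $t$ by $\min\{\sqrt p/t,\ C\lambda_{\min}(M)^{-1/2}\}$.*

*Proof.* (a) We have $\mathbb E(N_M-N_{M'})^2\le\mathbb E|Z^\top(M-M')Z|\le\|M-M'\|_{\rm tr}$. Apply Markov's inequality and (1).

(b) Write $N_M=|Z|\cdot m$. The factor $m$ depends only on $Z/|Z|$, so it is independent of $|Z|$, and $m\ge\lambda_{\min}(M)^{1/2}$. The density of $|Z|$ is $f(t)=2^{1-p/2}t^{p-1}e^{-t^2/2}/\Gamma(p/2)$. By Stirling's formula,
$$\max_t tf(t)=\frac{2(p/2e)^{p/2}}{\Gamma(p/2)}\le\sqrt p,\qquad \max_t f(t)=f(\sqrt{p-1})\le C.$$
Given $m>0$, the density of $N_M$ is $f(t/m)/m$, which obeys both bounds. Average over $m$. ∎

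## 4. Proof of Theorem 1

We may assume that $\Delta$ is below a small constant depending on $K$, since otherwise the claim is trivial.

### Step 1. One estimate for both likelihoods

Let $w$ be either $(1,\dots,1)$ or $(u_1,\dots,u_n)$. In this step, probabilities refer to the joint law of data and weights. Put
$$L^w=\sum w_i\ell_i,\qquad \xi^w=\sum w_is_i,\qquad R(\theta)=L^w(\theta)-\mathbb EL(\theta)-\xi^w\cdot\theta.$$
Then $R(0)=0$ and $\nabla R(0)=0$.

Let $U=\{\sum w_i^2\le4n,\ \max|w_i|\le C\log n\}$. For unit weights, $U$ is certain. For $w=u$, (A5) with Chebyshev's and Chernoff's inequalities gives $\mathbb P(U^c)\le C/n$.

For $\theta\in\Theta(r)$ and $h_i$ as in (A2), write
$$X:=\gamma^\top\nabla^2R(\theta)\gamma=\sum w_i(h_i-\mathbb Eh_i)+\sum(w_i-1)\mathbb Eh_i.$$
Integrate over the data first, with the weights fixed, using (A2). Then integrate over the weights, using (A5). This gives
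$$\mathbb E[e^{\lambda X};U]\le\exp\Big\{K\lambda^2\Big(4\omega^2+\frac{C_m(r)^2}n\Big)\Big\}\quad\text{for }|\lambda|\le\min\Big\{\frac{g_2(r)}{C\omega\log n},\frac n{KC_m(r)}\Big\}.$$
By Lemma 1 and $q\le n$, the $L^q$ norm of $1_U\|\nabla^2R(\theta)\|$ is at most $C\eta(r)$. Lemma 2 with $F=\nabla R$, followed by Fubini's theorem, yields
$$\Big\|1_U\sup_{\Theta(r)}|\nabla R|\Big\|_{L^q}\le Cr\eta(r).$$

Apply Markov's inequality at the radii $r_k=2^kr_0$. Outside an event $B_w\subset U$ of probability at most $\sum_{k\ge0}e^{-q}(k+1)^{-2}\le2e^{-q}$, we have on $U$
$$\sup_{\Theta(r_k)}|\nabla R|\le C(k+1)^{2/q}r_k\eta(r_k)\qquad\text{for all }k\ge0.$$
Combine this with (A3), taking first $k=0$ and then the $k$ with $r_{k-1}<r\le r_k$. On $U\setminus B_w$,
$$|\nabla L^w(\theta)-(\xi^w-\theta)|\le d:=Cr_0\{\delta+\eta(r_0)\}\qquad\text{for }|\theta|\le r_0,\tag{2}$$
$$L^w(\theta)\le r|\xi^w|-\tfrac12r^2b(r)+Cr^2\eta(2r)\big(\log_2(4r/r_0)\big)^{2/q}\qquad\text{for }|\theta|=r>r_0.\tag{3}$$

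By Markov's inequality, $\mathbb P^\circ(B_u)\le e^{-q/2}$ outside a set of data of probability $2e^{-q/2}$. The event $U$ is independent of the data. So, outside that set, (2) and (3) hold for $L^\circ$ with $\mathbb P^\circ$-probability at least $1-e^{-q/2}-C/n\ge1-C\Delta$.

### Step 2. The scores

Since $\mathbb E\xi=0$, Lemma 4 applied to $s_i-\mathbb Es_i$ gives
$$\Lambda(|\xi|,N_V)\le C\beta^{1/4}.\tag{4}$$

Given the data, $\xi^\circ$ has covariance $\hat H=\sum s_is_i^\top=H+\sum W_i$. Put $v=Kp/n$ and $E_i=\{\|W_i\|\le v\}$. Let $\mathbb Q$ be the law of the data conditioned on $\bigcap E_i$. The $Y_i$ remain independent under $\mathbb Q$.

Two values of $W_i$ on $E_i$ differ by a matrix $ss^\top-s's'^\top$ of rank at most 2 and norm at most $2v$. Its trace norm is therefore at most $4v$. So $G=\|\hat H-\mathbb E_{\mathbb Q}\hat H\|_{\rm tr}$ has differences bounded by $4v$, and
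$$\mathbb E_{\mathbb Q}G\le\Big(p\sum\mathbb E_{\mathbb Q}\|W_i-\mathbb E_{\mathbb Q}W_i\|_F^2\Big)^{1/2}\le4v\sqrt{np}.$$
Moreover, $\mathbb E_{\mathbb Q}W_i=-\mathbb E[W_i;E_i^c]/\mathbb P(E_i)$ and $\mathbb P(E_i)\ge1/2$. Hence $\|\mathbb E_{\mathbb Q}\hat H-H\|_{\rm tr}\le2\tau$.

By (A4) and bounded differences, outside a set of data of probability $e^{-x}+e^{-2x}$, all $E_i$ hold and
$$\|\hat H-H\|_{\rm tr}\le4v\sqrt n(\sqrt p+\sqrt x)+2\tau\le C\sqrt A+2\tau.$$
On $E_i$ we have $|s_i|^2\le v+\mathbb E|s_i|^2$, so also $\sum|s_i|^3\le C(\sqrt A+\beta)$. For such data, apply Lemma 4 to the vectors $(u_i-1)s_i$, and then Lemma 5(a). Writing $\Lambda^\circ$ for the distance under $\mathbb P^\circ$, we obtain
$$\Lambda^\circ(|\xi^\circ|,N_H)\le C(\sqrt A+\beta)^{1/4}+C(\sqrt A+\tau)^{1/3}\le C\Delta.\tag{5}$$

### Step 3. The likelihood ratios

By (A1) and Lemma 1, both $|\xi|$ and $N_H$ have $L^q$ norm at most $C\rho$. So there is $C_1=C_1(K)$ such that each exceeds $C_1\rho$ with probability at most $e^{-q}$.

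Call the data *good* if $|\xi|\le C_1\rho$, the event $B_w$ for unit weights does not occur, and the data avoid the exceptional sets of Steps 1 and 2. As $q/2\ge1+x$ and $x\ge1$, the data fail to be good with probability at most
$$3e^{-q}+2e^{-q/2}+e^{-x}+e^{-2x}\le3e^{-x}.$$
The right side of (5) is below $1\le\rho$. So for good data, $\mathbb P^\circ(|\xi^\circ|>(C_1+1)\rho)\le C\Delta$.

Now choose $C_0$ so large that, whenever $|\xi^w|\le(2C_1+1)\rho$, condition (Loc) forces $|\xi^w|\le r_0$ and makes the right side of (3) negative. Since $L^w(0)=0$, all maximisers of $L^w$ then lie in the ball $\Theta(r_0)$. By (2), Lemma 3 applies on that ball. We use it three times:
$$\begin{aligned}
F=L,\ a=0:&\qquad \big|T-|\xi|\big|\le d,\\
F=L,\ a=\tilde\theta:&\qquad |\xi-\tilde\theta|\le d,\\
F=L^\circ,\ a=\tilde\theta:&\qquad \big|T^\circ-|\xi^\circ+\xi-\tilde\theta|\big|\le d.
\end{aligned}$$
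The first line holds with probability at least $1-3e^{-q}$. For good data, the other two give $\big|T^\circ-|\xi^\circ|\big|\le2d$ with $\mathbb P^\circ$-probability at least $1-C\Delta$. By (1), (4) and (5),
$$\Lambda(T,N_V)\le C\Delta,\qquad\text{and for good data}\quad\Lambda^\circ(T^\circ,N_H)\le C\Delta.\tag{6}$$

### Step 4. Tail probabilities

Suppose $M\succeq V$ and $\Lambda(X,N_M)<\varepsilon$. By Lemma 5(b),
$$|\mathbb P(X>z)-\mathbb P(N_M>z)|\le\varepsilon+\mathbb P(|N_M-z|\le\varepsilon)\le C\kappa(z)\varepsilon.\tag{7}$$
For the bound involving $\sqrt p/z$, use the density when $\varepsilon\le z/2$; otherwise that bound is trivial.

Finally, $V\preceq H$ gives $N_V\le N_H$ pointwise. With (6) and (7), this proves the one-sided claim. Under (SmB) we also have $N_V\ge(1-\delta_{\rm smb}^2)^{1/2}N_H$, so Lemma 5(b) gives
$$0\le\mathbb P(N_H>z)-\mathbb P(N_V>z)\le\int_z^{z(1-\delta_{\rm smb}^2)^{-1/2}}\frac{\sqrt p}t\,dt\le\sqrt p\,\delta_{\rm smb}^2.\tag{8}$$
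This proves the two-sided claim. ∎

## 5. The rate and the coverage probability

We first bound $\tau$. Independence and (A4) give $\sum\mathbb P(E_i^c)\le-\log\mathbb P(\bigcap E_i)\le2e^{-x}$. Since $\|W_i\|_{\rm tr}\le|s_i|^2+\mathbb E|s_i|^2$, Hölder's inequality gives, for $k>1$,
$$\tau\le2\Big(\sum\mathbb E|s_i|^{2k}\Big)^{1/k}(2e^{-x})^{1-1/k}.\tag{9}$$
With $k=3/2$, this yields $\tau^{1/3}\le C(\beta^{1/4})^{8/9}(e^{-x})^{1/9}\le C(\beta^{1/4}+e^{-x})$, as claimed in Section 2.

**Proof of Corollary 2.** We may assume that $A$ is small. Since $1/n\le A$, the ratio $q^3/n$ is then small too. Hence
$$\rho\le(1+K)\sqrt q,\qquad \eta(r)\le C(1+r/\sqrt n)\sqrt{q/n}.$$
For $r_0<r\le Kp\sqrt n$, we have $\eta(2r)\le C\sqrt{q^3/n}$, and the logarithmic factor in (Loc) is at most $(Cq)^{2/q}\le C$. So (Loc) holds once $K_1\ge2C_0K(1+K)$ and $A$ is small enough. Allowing $C$ to depend on $K_1$, we also have
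$$r_0\{\delta+\eta(r_0)\}\le Cq/\sqrt n\le CA^{1/8},\qquad e^{-q/2}\le1/n\le A.$$

The $s_i$ are i.i.d. and $\mathbb E\xi=0$, so $\mathbb Es_i=0$ and we may take $\delta_{\rm smb}=0$. Condition (A1) gives $\log\mathbb Ee^{\lambda\gamma\cdot s_i}\le K\lambda^2/n$ for $|\lambda|\le\sqrt n/K$. By Lemma 1(a), each coordinate of $s_i$ has $L^4$ norm at most $C/\sqrt n$, so $\mathbb E|s_i|^4\le Cp^2/n^2$. Thus $\beta\le C\sqrt A$, and (9) with $k=2$ gives $\tau\le Cp/\sqrt n\le C\sqrt A$. Therefore $\Delta\le CA^{1/8}$. ∎

The coverage statement [SZ, Theorem 2.2 and Corollary 2.3] follows too, with its dependence on $\lambda_{\min}(V)$ made explicit. Let $z_\alpha^\circ=\inf\{z\ge0:\mathbb P^\circ(T^\circ>z)\le\alpha\}$.

**Corollary 3.** *Assume (A1)–(A5), (Loc), (SmB) and $V\succ0$. Put $\varepsilon=C(1+\lambda_{\min}(V)^{-1/2})\Delta+\sqrt p\,\delta_{\rm smb}^2$. For every $\alpha\in(0,1)$,*
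$$|\mathbb P(T>z_\alpha^\circ)-\alpha|\le2\varepsilon+3e^{-x}.$$

*Proof.* The function $\Psi(z)=\mathbb P(N_V>z)$ decreases continuously and strictly from 1 to 0 on $[0,\infty]$. By (6)–(8), it is uniformly within $\varepsilon$ of $\mathbb P(T>z)$ and, for good data, of $\mathbb P^\circ(T^\circ>z)$. So for good data, $z_\alpha^\circ$ lies between the deterministic numbers $\Psi^{-1}(\min\{\alpha+\varepsilon,1\})$ and $\Psi^{-1}(\max\{\alpha-\varepsilon,0\})$. Compare $T$ with these two numbers. ∎

## 6. Two remarks on the hypotheses

These examples are not used in the proofs.

**The factor $r$ in (Loc) is needed.** Take $p=1$, $x=\log n$ and $\mathcal N(1,1)$ weights. Before normalisation, let $\Theta=[-n^2,n^2]$ and
$$\ell_i(\theta)=a_i\theta+c_i\theta^2-f(\theta),\qquad f(\theta)=(1+\theta^2)^{3/4}-1,$$
where the $a_i,c_i$ are independent random signs. This is a misspecified log-likelihood: each observation takes four values, and densities on the line can be prescribed freely at four points.

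Conditions (A1)–(A5) and (SmB) hold with $\omega\asymp n^{-1/2}$, bounded $C_m$, and $rb(r)\asymp\min\{r,n^{1/4}r^{1/2}\}$. So (Loc) without the factor $r$ holds with $r_0=C\sqrt q$.

If $\sum c_i\ge n^{1/4}$, then $L(n^2)>n^2$ for large $n$. Thus $\mathbb P(T>n)\ge1/2-o(1)$.

On the other hand, $\sum c_i\le-\sqrt n$ with probability tending to $\Phi(-1)>0.15$, and then $\tilde\theta=O(1)$. For such data, with $\mathbb P^\circ$-probability at least $\Phi(1)-o(1)$,
$$\sum u_ic_i\le0,\qquad \sum u_i\ge n/2,\qquad \sum|u_i|\le2n.$$
These inequalities force $T^\circ=O(\sqrt n)$. So $\mathbb P^\circ(T^\circ>n)\le0.16+o(1)$, and the conclusion of the theorem fails at $z=n$.

**The coverage bound needs some nondegeneracy of $V$.** Let $\ell_i=-(Y_i-\theta)^2/2$ on $[-1,1]$, where $Y_i$ is a random sign with probability $e^{-n}$ and is 0 otherwise. The hypotheses of Corollary 2 hold with $x=\log n$. But $T=0$ with probability tending to 1, so $\mathbb P(T>z_\alpha^\circ)\to0$ for every $\alpha$. Theorem 1 on the range $z\ge\sqrt p$ needs no such assumption.
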